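# Hadamard products of Koszul operads: the Loday–Ronco duality beyond associative algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loday and Ronco proved that the operad of simplices and the operad of Stasheff polytopes form a dual pair of Koszul operads. The first is the Hadamard product ComTrias ⊗ As. We prove that O ⊗ P is Koszul whenever the graded algebra ⊕ O(n+1) and the twisted algebra ∂P are Koszul. The hypothesis on P passes to O ⊗ P, and the hypothesis on O is exactly what this inheritance requires. It follows that all iterated dendriform and tridendriform splittings of a binary Koszul operad with the Poincaré–Birkhoff–Witt property are again Koszul and have that property. We also prove a Gröbner basis version, which solves Madariaga's problem on the iterated splittings of Lie.

## 1. Introduction

### 1.1. Known results

Let ComTrias(I) have as basis the nonempty subsets of the finite set I, that is, the faces of the simplex on I. Composition is given by

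$$S\circ_i S'=\begin{cases}(S\setminus\{i\})\cup S'&\text{if } i\in S,\\ S&\text{if } i\notin S.\end{cases}$$

The singletons span the suboperad Perm. Write ⊗ for the Hadamard (aritywise) product, and put

$$\mathrm{Di}\,P=\mathrm{Perm}\otimes P,\qquad \mathrm{Tri}\,P=\mathrm{ComTrias}\otimes P .$$

These constructions preserve binary quadratic operads. For such an operad Q, put

$$\mathrm{pre}\,Q=(\mathrm{Di}\,Q^!)^!,\qquad \mathrm{post}\,Q=(\mathrm{Tri}\,Q^!)^! .$$

These are the dendriform and tridendriform *splittings* of Q, also called its successors [V2, BBGN, PBGN, GuK].

The main theorem of Loday and Ronco [LR] says that the dual operads Tri As (simplices) and post As (Stasheff polytopes) are Koszul. The best related results I know are the following.

* Di As is Koszul (Loday [L]). So are Perm (Chapoton–Livernet [CL]) and ComTrias (Vallette [V1], Chapoton–Vallette [CV]).
* The operads preᵈ As are Koszul for all d (Vatne [Vat], Vallette [V2]), and so are the operads postᵈ As [V2].
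* Splitting does not preserve Koszulness in general [V2]. This contrasts with the theorem of Backelin and Fröberg that Segre products of Koszul algebras are Koszul [BF].
* Kolesnikov and Sartayev [KS] characterize the binary operads O such that O ⊗ P is generated by binary operations for every binary P. Their result concerns generators, not Koszulness.
* Madariaga [M] asked for Gröbner bases of all the operads preᵈ Lie and of their duals. In 2026, Zhang, Gao and Zhang [ZGZ] treated preᵈ Lie for d = 1, 2.

The positive Koszulness results in this list concern particular operads or towers. We prove a general preservation theorem that contains all of them.

### 1.2. Conventions

The ground field k is arbitrary unless stated otherwise. Operads are symmetric, with P(0) = 0, P(1) = k and finite-dimensional components.

The operad P carries a weight grading that is positive in arities ≥ 2. For binary operads, P(n) has weight n−1. The weight on O ⊗ P is the weight of the factor P.

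The bar complex BP(I) is spanned by rooted trees with leaf set I whose vertices have at least two inputs and are decorated by P. The degree is the number of vertices, and the differential contracts edges. Call a weight-graded complex *diagonal* if its homology of weight w lies in degree w, for every w. An operad is *Koszul* if its bar complexes are diagonal. This implies that it is quadratic, and agrees with the usual definition [GK, F, LV].

We attach two algebras to an operad.

**The derivative.** Put ∂P(I) = P(I ⊔ {∗}). Composition at ∗ makes ∂P a twisted associative algebra, with product $ab=a\circ_*b$. Its bar complex is

$$CP(I)=\bigoplus_{(I_1,\dots,I_r)}\partial P(I_1)\otimes\cdots\otimes\partial P(I_r).$$

The sum is over ordered partitions of I into nonempty blocks. The degree is r, the differential is the alternating sum of products of adjacent factors, and CP(∅) = k. We call P **∂-Koszul** if every CP(I) is diagonal.

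This condition was studied by Khoroshkin. In characteristic zero, an operad Q has the *PBW property* if, functorially in a Q-algebra A, the associated graded of the enveloping algebra U_Q(A) is the enveloping algebra of A with all operations set to zero.

> **Khoroshkin's theorem [Kh].** In characteristic zero, a binary Koszul operad Q has the PBW property if and only if Q^! is ∂-Koszul.

Examples of such Q are Lie, Com, As, pre-Lie, Zinbiel, and the operad of two compatible Lie brackets [Kh].

**The comb algebra.** Put

$$\Lambda(O)=\bigoplus_{n\ge0}\Lambda_n,\qquad \Lambda_n=O(\{*,1,\dots,n\}).$$

For a ∈ Λ_m and b ∈ Λ_n, the product ab is $a\circ_*b$, with the numbered inputs of b shifted by m. This is an ordinary connected graded algebra. The symmetric group actions are forgotten.

### 1.3. New results

**Theorem 1.** Let d, s ≥ 0.

(a) If P is ∂-Koszul, then Diᵈ Triˢ P is Koszul and ∂-Koszul. Conversely, if Diᵈ Triˢ P is ∂-Koszul, then so is P.

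(b) Let Q be a binary quadratic operad in characteristic zero. Then preᵈ postˢ Q is Koszul and has the PBW property if and only if Q is Koszul and has the PBW property.

The Loday–Ronco theorem is the Koszulness assertion for P = As and (d,s) = (0,1). Part (a) allows generators of any arity. Theorem 1 follows from an operadic counterpart of the Backelin–Fröberg theorem.

**Theorem 2.**

(a) Every ∂-Koszul operad is Koszul.

(b) For an operad O, the following are equivalent:

1. Λ(O) is a Koszul algebra;
2. O ⊗ P is ∂-Koszul for every ∂-Koszul P;
3. O ⊗ Lie is ∂-Koszul.

(c) Suppose these conditions hold and O(n) ≠ 0 for all n ≥ 1. If O ⊗ P is ∂-Koszul, then so is P.

For the Gröbner version, say that a binary operad has a *comb basis* if its shuffle operad has a quadratic Gröbner basis in which every right comb e(1, e′(2,3)) is a leading monomial.

**Theorem 3.** Suppose that P has a comb basis, and that Λ(O) is generated in degree one and has a quadratic Gröbner basis for a degree-lexicographic order. Then O ⊗ P has a comb basis.

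In particular, for Q = Lie, Com, As and all d, s ≥ 0, the operad preᵈ postˢ Q and its Koszul dual have explicit quadratic Gröbner bases.

The case Q = Lie, s = 0 answers Madariaga's question for every d.

Finally, we determine when the hypothesis on P can be weakened to ordinary Koszulness. Let ComMag be the free operad on one commutative binary operation.

**Theorem 4.** The operad O ⊗ P is Koszul for every Koszul P if and only if O ⊗ ComMag is Koszul. This fails for O = Perm and for O = ComTrias.

## 2. A splitting lemma

The following lemma is in the spirit of Backelin's distributivity criterion for Koszul algebras. For associative algebras, the exactness in Step 1 is known; see [VdB].

Let Δ be a finite simplicial complex, including the empty face, with a total order on its vertices. A *system* F on Δ consists of vector spaces F(σ) and compatible restriction maps F(σ) → F(τ) for τ ⊆ σ. Its chain complex is K(F) = ⊕_σ F(σ), with F(σ) in degree |σ| and the usual simplicial signs.

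We use the following notation.

* $K(F)_{\supseteq\rho}$ is the quotient complex on the faces containing ρ.
* $K_F[\rho,\sigma]$ is the subquotient on the faces τ with ρ ⊆ τ ⊆ σ.
* $N_F(\sigma)=\bigcap_{v\in\sigma}\ker\big(F(\sigma)\to F(\sigma\setminus v)\big)$, with N_F(∅) = F(∅).

**Lemma 5.** Suppose that for every maximal face μ and every ρ ⊆ μ, the complex K_F[ρ,μ] has homology only in degree |μ|. Then for every system G there is an isomorphism of complexes, natural in G,

$$K(F\otimes G)\cong\bigoplus_{\rho\in\Delta}N_F(\rho)\otimes K(G)_{\supseteq\rho},$$

where N_F(ρ) is placed in degree zero.

*Proof.* **Step 1.** We show that for all faces ρ ⊆ σ, the complex K_F[ρ,σ] has homology only in degree |σ|.

Use descending induction on |σ|. For maximal σ this is the hypothesis. Otherwise choose v ∉ σ such that σ ∪ v is a face. There is a short exact sequence

$$0\to K_F[\rho,\sigma]\to K_F[\rho,\sigma\cup v]\to K_F[\rho\cup v,\sigma\cup v]\to0 .$$

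The last two complexes have homology only in degree |σ|+1. Hence the first has none in degrees below |σ|. It has no terms in degrees above |σ|.

**Step 2.** Define a system F′ by $F'(\sigma)=\bigoplus_{\rho\subseteq\sigma}N_F(\rho)$, with projections as restriction maps. Choose linear retractions p_ρ: F(ρ) → N_F(ρ). The maps

$$\varphi_\sigma(x)=\big(p_\rho(x|_\rho)\big)_{\rho\subseteq\sigma}$$

define a morphism of systems φ: F → F′. We prove that φ_σ is an isomorphism by induction on m = |σ|. The case m = 0 is clear.

In K_{F′}[∅,σ], the summand belonging to ρ ⊊ σ is a cube of identity maps of positive dimension, so it is acyclic. Thus the homology of K_{F′}[∅,σ] is N_F(σ), in degree m. By Step 1, the same holds for K_F[∅,σ].

Let Z and Z′ be the cycles of degree m−1 in these two complexes. Then φ gives a morphism between the exact sequences

$$0\to N_F(\sigma)\to F(\sigma)\to Z\to0,\qquad 0\to N_F(\sigma)\to F'(\sigma)\to Z'\to0 .$$

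It is the identity on the left, and an isomorphism on the right by induction. So φ_σ is an isomorphism.

**Step 3.** The system F′ ⊗ G is the direct sum over ρ of the systems equal to N_F(ρ) ⊗ G(σ) for σ ⊇ ρ and to zero elsewhere. Taking chain complexes gives the formula. ∎

## 3. The derivative of a Hadamard product

For Λ = Λ(O) and positive integers n₁, …, n_r, let

$$N(n_1,\dots,n_r)\subseteq\Lambda_{n_1}\otimes\cdots\otimes\Lambda_{n_r}$$

be the common kernel of the r−1 multiplications of adjacent factors. These spaces are ribbon Schur modules in the sense of [VdB]. Note that N(n) = O(n+1).

**Proposition 6.** If Λ(O) is Koszul, then for every operad P and every nonempty I there is a weight-preserving isomorphism of complexes

$$C(O\otimes P)(I)\cong\bigoplus_{(I_1,\dots,I_r)}N(|I_1|,\dots,|I_r|)\otimes CP(I_1)\otimes\cdots\otimes CP(I_r).\tag{1}$$

The spaces N have degree and weight zero.

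*Proof.* Let Δ_I be the simplicial complex of chains of proper nonempty subsets of I, with its vertices ordered compatibly with inclusion. Its faces are the ordered partitions: (I₁, …, I_r) corresponds to the chain of the r−1 sets I₁ ∪ … ∪ I_j, j < r. Define

$$F_P(I_1,\dots,I_r)=\partial P(I_1)\otimes\cdots\otimes\partial P(I_r),$$

with restriction maps given by multiplication. Then $F_{O\otimes P}=F_O\otimes F_P$.

After shifting degrees up by one, K(F_P) is CP(I). With the same shift, for ρ = (I₁, …, I_r) we have

$$K(F_P)_{\supseteq\rho}=CP(I_1)\otimes\cdots\otimes CP(I_r).$$

Indeed, a face containing ρ is a choice of an ordered partition of each I_j, and the quotient differential omits the products across the cuts of ρ.

A maximal face μ is a total order on I. Use this order to number the elements of each of its intervals. For ρ = (I₁, …, I_r) ⊆ μ, this identifies $K_{F_O}[\rho,\mu]$, up to shift, with a tensor product of r complexes. The j-th is the component of internal degree |I_j| of the bar complex of Λ(O).

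Since Λ(O) is Koszul, each factor has homology only in its top degree. So F_O satisfies the hypothesis of Lemma 5, which gives (1). ∎

**Proof of Theorem 2(b) and (c).** Tensor products of diagonal complexes are diagonal. Hence (1) shows that condition 1 implies condition 2.

The space ∂Lie(I) has the standard basis

$$[x_{i_1},[x_{i_2},\dots,[x_{i_n},x_*]\dots]],$$

indexed by the total orders of I, and the product is concatenation. Therefore, for any O, the complex C(O ⊗ Lie)(I) is a direct sum of |I|! copies of the component of internal degree |I| of the bar complex of Λ(O). So conditions 1 and 3 are equivalent.

Taking O = Com, for which Λ(O) = k[x], shows that Lie is ∂-Koszul. Thus condition 2 implies condition 3.

For (c), the term r = 1 of (1) exhibits O(|I|+1) ⊗ CP(I) as a direct summand of C(O ⊗ P)(I). ∎

## 4. From the derivative to the operad

**Proof of Theorem 2(a).** We organize trees by their smallest leaves, as in the theory of shuffle operads [H, DK].

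Fix a total order on I, and draw trees with the root at the bottom. At each vertex, call the input leading to the smallest leaf above that vertex *principal*, and call the other inputs *secondary*. For a tree T, put

$$\delta(T)=\sum_{i\in I}\#\{\text{secondary inputs on the path from the root to } i\}.$$

Consider the contraction of an internal edge e with upper vertex v.

* If e is a principal input, all remaining inputs keep their type. So δ is unchanged.
* If e is a secondary input, all inputs of v become secondary inputs of the merged vertex. Paths through the principal input of v keep their count, and paths through a secondary input of v lose one. Since v has a secondary input, δ strictly decreases.

Thus δ defines a finite filtration of BP(I), compatible with weights. The associated graded differential contracts only principal edges.

To describe the associated graded complex, label each input by the smallest leaf above it. Every j ≠ min I labels exactly one secondary input. Let p(j) be the smallest leaf above the vertex to which that input belongs. Then p(j) < j.

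The vertices whose smallest leaf is i form a possibly empty chain joined by principal edges. Reading their secondary inputs from the root upwards gives an ordered partition of p⁻¹(i).

Conversely, take any map p: I∖{min I} → I with p(j) < j, and an ordered partition of each fibre. These data determine a unique tree: build the chains in decreasing order of i, grafting the trees already built into their secondary inputs.

Contracting a principal edge keeps p fixed, merges two adjacent blocks, and multiplies their decorations in ∂P. The signs are those of a tensor product of complexes, since every vertex has degree one. Hence

$$\operatorname{gr}BP(I)\cong\bigoplus_p\ \bigotimes_{i\in I}CP\big(p^{-1}(i)\big).$$

If P is ∂-Koszul, the right-hand side is diagonal. The filtration is finite, so BP(I) is diagonal. ∎

## 5. Simplices and splittings

**Lemma 7.** The algebras Λ(ComTrias) and Λ(Perm) are generated in degree one and have quadratic Gröbner bases for a degree-lexicographic order. In particular, they are Koszul.

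*Proof.* In degree one, put a = {∗}, b = {1} and c = {∗,1}. The composition rule gives

$$ba=bb,\qquad bc=bb.$$

For the order b < a < c, the leading words are ba and bc. The words of length n avoiding them are the words w bʲ, where w is a word in a and c.

For j = 0, these give each subset of {∗,1,…,n} containing ∗ exactly once. For j ≥ 1, they give exactly once each subset that omits ∗ and has largest element n−j+1. So these words form a basis of Λ(ComTrias), and the two relations form a Gröbner basis.

For Perm, omit c. Koszulness follows from Priddy's theorem [Pr]. ∎

**Proof of Theorem 1.** For (a), apply Theorem 2 and Lemma 7 once for each factor Perm or ComTrias.

For (b), recall that a binary quadratic operad is Koszul if and only if its dual is. By Theorem 2(a) and Khoroshkin's theorem, a binary quadratic operad is therefore Koszul with the PBW property if and only if its dual is ∂-Koszul. The dual of preᵈ postˢ Q is Diᵈ Triˢ Q^!, so (a) applies. ∎

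**Examples.** The following operads are ∂-Koszul over every field.

1. Lie, by §3.
2. Com. Up to shift, CCom(I) is the augmented chain complex of Δ_I, which is a sphere of dimension |I|−2.
3. As. A basis of ∂As consists of the multilinear words u∗v, with (u∗v)(u′∗v′) = uu′∗v′v. The complex CAs(I) splits according to the total product u∗v. Each summand is the component of bidegree (|u|,|v|) of the bar complex of the Koszul algebra k[x,y].
4. The totally associative m-ary operad. This is the suboperad of As in arities 1 + w(m−1), with weight w. The preceding argument applies with k[x,y] replaced by its (m−1)-st Veronese subalgebra, which is Koszul [BF].

Example 3 recovers the Loday–Ronco theorem and the Koszulness of the towers in [Vat, V2]. Example 4 extends them to operations of every arity.

**Dimensions.** Let P be binary and ∂-Koszul, and put R = preᵈ postˢ P^!. By Theorem 1 and the functional equation for Koszul operads [GK], the series $\sum_n \dim R(n)\,x^n/n!$ is the compositional inverse of

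$$\sum_{n\ge1}(-1)^{n-1}\,n^d\,(2^n-1)^s\,\dim P(n)\,\frac{x^n}{n!}.$$

For example, the dimensions of pre³ Lie begin 1, 8, 165, 5584, 263485. Those of post² Lie begin 1, 9, 194, 6750, 325584.

## 6. Gröbner bases

An *admissible order* is a total order on the shuffle tree monomials of each arity for which shuffle compositions are strictly increasing in each argument. Its opposite is also admissible.

We use the following standard fact [H, DK]. If a binary operad has a quadratic Gröbner basis, then its Koszul dual has one for the opposite order. The leading monomials of the dual are the duals of the normal quadratic monomials of the original operad.

**Proof of Theorem 3.** Let E be the given basis of P(2). Let X be the given ordered basis of Λ₁ = O(2), with ∗ as the first input. A tree monomial on the generators X × E is a pair (u,w), where u is a tree monomial on E and w labels its vertices by X.

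*The order.* Compare pairs first by u. When the u agree, compare the labellings lexicographically, reading the vertices in preorder: root, left subtree, right subtree.

This order is admissible. A strict inequality between the first components is preserved by hypothesis. If the first components agree, composing with a fixed monomial preserves the relative preorder of the old vertices, and adds the same new labels on both sides.

*A basis.* Since P has a comb basis, every normal monomial of P(n) is a left comb

$$u=e_1\big(e_2(\cdots e_{n-1}(1,i_{n-1})\cdots,i_2),\,i_1\big).$$

For such a u, a labelling w is a word of length n−1. The value of (u,w) in O(n) ⊗ P(n) is θ_u(w) ⊗ u, where θ_u: Λ_{n−1} → O(n) is the relabelling isomorphism ∗ ↦ 1, j ↦ i_j.

Call (u,w) *standard* if u is normal for P and w is normal for Λ(O). For a fixed normal u, the standard pairs give a basis of O(n) ⊗ u. Hence all standard pairs together give a basis of O ⊗ P.

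*The relations.* Let (u,w) be a nonstandard quadratic monomial.

* If u is not normal, write it in P(3) as a combination of smaller normal monomials u′. The value of (u,w) then lies in the sum of the spaces O(3) ⊗ u′. So it is a combination of smaller standard pairs.
* If u is normal, then w is not. Reducing w in Λ(O) expresses (u,w) as a combination of standard pairs (u,w′) with w′ < w.

Thus every nonstandard quadratic monomial is the leading monomial of a relation.

Both given Gröbner bases are quadratic, so a monomial with no nonstandard quadratic divisor is standard. Since the standard monomials form a basis, the relations just constructed form a Gröbner basis. Every right comb is nonstandard, so this is a comb basis.

*The operads Lie, Com and As.* Take the opposite of the path-lexicographic order of [DK]. That order compares the words on the paths from the root to the leaves 1, 2, … in turn, each degree-lexicographically. In the opposite order, every quadratic right comb is larger than every quadratic left comb. Left combs span arity three in all three operads, so all right combs are leading monomials.

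* For Lie, this leaves (n−1)! monomials in arity n.
* For Com, the monomial e(e(1,3),2) is also leading. This leaves one monomial in each arity.
* For As, put f(1,2) = x₁x₂ and g(1,2) = x₂x₁. Order the generators so that the left-hand sides of f(g(1,i),j) = g(f(1,j),i) are leading, for {i,j} = {2,3}. This leaves the left combs labelled g⋯g f⋯f from the root, of which there are n·(n−1)! = n!.

In each case the count equals the dimension, so the operad has a comb basis. By Lemma 7 and iteration, Diᵈ Triˢ P has a comb basis for P = Lie, Com, As. Passing to Koszul duals completes the proof. ∎

**The answer to Madariaga's question.** The dual of preᵈ Lie is Diᵈ Com. Index its generators by the subsets S ⊆ {1,…,d}: the j-th tensor factor of e_S is b if j ∈ S, and a otherwise. By the proof above, its normal quadratic monomials are exactly

$$e_S\big(e_{S'}(1,2),3\big),\qquad S\subseteq S'.\tag{2}$$

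Its Gröbner basis equates each other quadratic monomial with the unique monomial (2) having the same value.

Dually, the quadratic relations of preᵈ Lie form a Gröbner basis whose leading monomials are the 3ᵈ monomials (2), written in the dual generators. Thus preᵈ Lie has a basis consisting of the binary shuffle trees with vertices labelled by subsets of {1,…,d} and with no divisor of the form (2).

## 7. The role of the hypothesis on P

**Proof of Theorem 4.** Fix I with |I| ≥ 2. Record an internal edge of a tree by the set of leaves above it. The trees with leaf set I are then the faces of a simplicial complex, whose maximal faces are the binary trees.

An operad P defines a system $G_P(T)=\bigotimes_{v\in T}P(\mathrm{in}(v))$ on this complex, where in(v) is the set of inputs of v. The restriction maps are given by composition. As in §3, we have $G_{O\otimes P}=G_O\otimes G_P$ and, after shifting degrees by one,

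$$K(G_P)\cong BP(I),\qquad K(G_P)_{\supseteq T}\cong\bigotimes_{v\in T}BP(\mathrm{in}(v)).$$

The operad ComMag has a basis of binary trees, composed by grafting. Hence, with the same shift,

$$B(O\otimes\mathrm{ComMag})(I)\cong\bigoplus_{\mu\text{ binary}}K_{G_O}[\varnothing,\mu].\tag{3}$$

Suppose that O ⊗ ComMag is Koszul. Then, for every I, each summand of (3) has homology only in its top degree. For ρ ⊆ μ, cutting μ along the edges of ρ identifies $K_{G_O}[\rho,\mu]$, up to shift, with a tensor product of such summands. So Lemma 5 applies and gives

$$B(O\otimes P)(I)\cong\bigoplus_TN_{G_O}(T)\otimes\bigotimes_{v\in T}BP(\mathrm{in}(v)).$$

This is diagonal whenever P is Koszul. The converse implication holds because ComMag is Koszul.

For the last assertion, take μ = x₁((x₂x₃)(x₄x₅)). Its three internal edges meet at one vertex. Put o_n = dim O(n). If the corresponding summand of (3) had homology only in its top degree, that homology would have dimension

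$$o_2^4-3o_2^2o_3+3o_2o_4-o_5 .$$

This number is −1 for Perm and −4 for ComTrias. ∎

So "∂-Koszul" cannot be replaced by "Koszul" in Theorem 1(a). The converse statements in Theorems 1 and 2 concern ∂-Koszulness. I do not claim a classification of all P for which the single operad Tri P is Koszul.
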